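\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\der}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frg}{{\mathfrak g}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Gevrey estimates for the $\hbar$-expansion of KP]{
 $\hbar$-expansion of KP hierarchy:\\
 Gevrey estimates and genuine solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takasaki and Takebe solved the Riemann-Hilbert problem of the
$\hbar$-dependent KP hierarchy in formal power series of $\hbar$,
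starting from a solution of the dispersionless hierarchy. We study this
problem for analytic data. It is solvable precisely when a single curve
is immersed, and the curve determines the solution. The Lax operator,
the phase of the wave function and the free energy
$\hbar^2\log\tau=\sum\hbar^nF_n$ satisfy Gevrey estimates
$|F_n|\leq CA^nn!$ on a polydisc in infinitely many times. Moreover, the
formal series is the uniform Gevrey asymptotic expansion of genuine
solutions, whose tau functions are polynomials. In particular, every
analytic solution of the dispersionless hierarchy is locally a limit of
rational solutions of the KP hierarchy. The factor $n!$ is optimal.
Borel summability fails in general: for some data polynomial in $\hbar$,
the Borel transform has a natural boundary.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The $\hbar$-dependent KP hierarchy \cite{TT95} links the KP hierarchy to
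its dispersionless limit. Its solutions are described by a
Riemann-Hilbert problem, whose data are two operators $f$, $g$ with
$[f,g]=\hbar$. Takasaki and Takebe \cite[Theorem 2.1]{TT09} proved that
a solution of the dispersionless problem can be extended to all orders
in $\hbar$. They deduced an expansion
$\log\tau=\sum_{n\geq0}\hbar^{n-2}F_n$, and treated the Toda hierarchy
in \cite{TT11}. Natanzon and Zabrodin \cite{NZ} later described all
formal solutions by Cauchy-like data. These results are formal. They
give no bound on $F_n$, and do not relate the series to a solution with
a numerical value of $\hbar$.

More is known for special solutions. Uniform estimates for the
Kontsevich model are found in \cite{Agg}, \cite{GYZ}. Borot, Eynard and
Giacchetto \cite{BEG} proved factorial bounds for topological recursion
on regular curves with simple ramification. They point out that higher
ramification, as in the $r$-spin theory, is beyond their method, and
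that the large genus asymptotics of \cite{EGGGL} do not provide the
uniform bounds that are needed. Borel summability is known for
perturbative solutions of Painlev\'e equations; see \cite{AMNO},
\cite{Six} and the references there. Genuine small dispersion limits of
the KdV equation and hierarchy have been studied for classes of real
decaying data \cite{LL}, \cite{CG}. In this paper we consider the whole
KP hierarchy and arbitrary analytic Riemann-Hilbert data.

We first solve the Riemann-Hilbert problem with estimates
(Theorem~\ref{thm:main}). The input is one curve, in place of a
dispersionless solution depending on $x$ and $t$. We give a necessary
and sufficient condition on this curve, and prove uniqueness. We next
pass to the wave function and the tau function, and obtain
\begin{equation}\label{intro:gevrey}
 |F_n(t)|\leq CA^nn!\qquad\text{for } |t_k|\leq\delta\rho^{-k},\quad
 k=1,2,\dots
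\end{equation}
(Theorem~\ref{thm:tau}). This applies to the solution of \cite{TT09} as
soon as $f$ and $g$ are analytic, with no other assumption
(Corollary~\ref{cor:TT}). It also gives bounds uniform in the genus and
in the number of insertions for curves with arbitrary ramification,
including the $r$-spin theory (Corollary~\ref{cor:curve}).

Given \eqref{intro:gevrey}, one would like to know whether the series is
the expansion of a genuine solution, and whether Borel summation
produces one. The first answer is affirmative. For every small complex
$\hbar$ we construct a polynomial tau function $\tau_\hbar$, without
zeros on a fixed polydisc, such that
\[
 \Bigl|\hbar^2\log\tau_\hbar(t)-\sum_{n<K}\hbar^nF_n(t)\Bigr|
 \leq C'A'^{K}K!\,|\hbar|^K\qquad\text{for all }K
\]
(Theorem~\ref{thm:genuine}). The second answer is negative, even for
data polynomial in $\hbar$ (Proposition~\ref{prop:sharp}).

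Several tools are borrowed. Our majorant is a variant of the formal norm
of Boutet de Monvel and Kr\'ee \cite{BK}. The deformation argument
combines Moser's path method \cite{Mos} with the factorisation method of
Mulase \cite{Mul}. It is a version, global along a circle, of the local
quantisation of canonical transformations in \cite{SKK}. The polynomial
tau functions are determinants of Segal and Wilson \cite{SW}.

The plan of the paper is the following. Section~1 formulates the problem
and introduces the majorant. Section~2 constructs the solution.
Section~3 estimates the wave function and the tau function. Section~4
constructs genuine solutions, and Section~5 lists what remains open.
Appendix~A proves the two lemmas of Section~1. Appendix~B contains the
counterexample.

\section{Riemann-Hilbert problem with analytic data}

In this section we fix the class of symbols and state the problem.

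Fix $R>0$. Let $\calO$ be the ring of germs of holomorphic functions
along the circle $|\xi|=R$. We have $\calO=\calO_+\oplus\calO_-$, where
$\calO_+$ consists of power series of $\xi$ and $\calO_-$ of power
series of $\xi^{-1}$ without constant term. Put
$\calA=\calO[[\hbar,x,t]]$ and $\calA_\pm=\calO_\pm[[\hbar,x,t]]$, where
$t=(t_1,t_2,\dots)$. We identify an operator with its total symbol,
writing $\xi$ for $\hbar\der_x$. The product and the bracket are
\begin{equation}\label{product}
 a\circ b=\sum_{i\geq0}\frac{\hbar^i}{i!}\,\der_\xi^ia\,\der_x^ib,
 \qquad \{a,b\}=\hbar^{-1}[a,b].
\end{equation}
Juxtaposition of symbols means the commutative product, but powers of
$L$ and $M$ are operator powers. The bracket extends to the Lie algebra
\[
 \frg=\calA\oplus\C[[\hbar,t]]\log\xi=\calA_+\oplus\frg_-,\qquad
 \frg_-=\calA_-\oplus\C[[\hbar,t]]\log\xi .
\]
Both $\calA_+$ and $\frg_-$ are subalgebras. We denote the projections
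by $\pi_\pm$.

We use the grading
\[
 \deg\hbar=\deg x=1,\qquad \deg t_k=2,\qquad \deg\xi=0 .
\]
The product adds degrees, and the bracket adds degrees and subtracts
one. We write $\deg a\geq d$ if this holds for all monomials of $a$, and
$a|_0$ for the part of degree $0$.

For a monomial $t^I$ put $|I|=\sum I_k$ and $w(I)=\sum kI_k$. Given
$\rho>0$, a series $\sum\hbar^nt^Ia_{n,I}$ is {\em Gevrey} on a set $U$
if there are $\delta,C,A>0$ such that
\begin{equation}\label{gevrey}
 \sum_I\delta^{|I|}\rho^{-w(I)}\sup_U|a_{n,I}|\leq CA^nn!
 \qquad (n\geq0).
\end{equation}
Its coefficients then converge absolutely on the polydisc
$\|t\|_\rho\leq\delta$, where $\|t\|_\rho=\sup_k|t_k|\rho^k$.

Let $\Omega=\{|x|<r_1\}\times\{R_1<|\xi|<R_2\}$, where $r_1$ and $R_2$
may be infinite. By {\em analytic data} we mean two $t$-independent
symbols
\[
 f=\sum_n\hbar^nf_n(x,\xi),\qquad g=\sum_n\hbar^ng_n(x,\xi),\qquad
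 [f,g]=\hbar,
\]
which are holomorphic on $\Omega$ and Gevrey on its compact subsets.
Symbols that are holomorphic in $\hbar$ are of course allowed.

Let $\ell\in\xi+\calO_-$ and $m\in\calO_-$. We always assume that
$\ell'\neq0$ on $|\xi|\geq R$ and that $(m,\ell)$ maps the circle into
$\Omega$. We fix any $\rho>\max_{|\xi|=R}|\ell|$ and put
\[
 p=f_0(m,\ell),\qquad q=g_0(m,\ell).
\]
We call $(\ell,m)$ a {\em spectral curve} of the data if
$p,q\in\calO_+$ and $p'$, $q'$ have no common zero in $|\xi|\leq R$.
Thus $(p,q)$ is an immersion of the closed disc. The zeros of $p'$ and
$q'$ may have any multiplicity.

If $L,M\in\calA$ satisfy $L|_0=\ell$ and $M|_0=m$, we define
\begin{equation}\label{subst}
 f(M,L)=\frac1{(2\pi i)^2}\oint\!\!\oint
 f(y,u)\,(y-M)^{-1}\circ(u-L)^{-1}\,dy\,du .
\end{equation}
The cycle is the distinguished boundary of a slightly smaller domain of
the same shape as $\Omega$, containing the image of the circle. Put
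$\zeta(t,\xi)=\sum t_k\xi^k$ and $\zeta'=\der_\xi\zeta$. The {\em
Riemann-Hilbert problem} is to find $L,M\in\calA$ such that
\begin{equation}\label{RH}
\begin{gathered}
 L|_0=\ell,\qquad M|_0=m,\qquad [L,M]=\hbar,\\
 L-\xi\in\calA_-,\qquad M-x-\zeta'(t,L)\in\calA_-,\\
 f(M,L)\in\calA_+,\qquad g(M,L)\in\calA_+ .
\end{gathered}
\end{equation}
This is the problem of \cite[Proposition 1.3]{TT09}, posed along a
circle.

To define the majorant, let $\calA^\sharp=\calO[[\hbar,x,\eta,t]]$ with
the product
\[
 a\circ b=\sum_{i\geq0}c_i(a,b),\qquad
 c_i(a,b)=\frac{\hbar^i}{i!}\,\der_\eta^ia\,\der_x^ib,
\]
and let $\frg^\sharp=\calA^\sharp\oplus\C[[\hbar,t]]\log\xi$. Here $\xi$
is only a parameter, and $\deg\eta=0$. The Taylor expansion
$a\mapsto a^\sharp=a(x,\xi+\eta)$ maps $\frg$ to $\frg^\sharp$ and
preserves products and brackets. Put
$\|\sum u_k\xi^k+c\log\xi\|=\sum|u_k|R^k+|c|$. For
$a=\sum a_{n,j,k,I}\,\hbar^nx^j\eta^kt^I/(j!\,k!)\in\frg^\sharp$ we
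define
\begin{equation}\label{majorant}
 \calN(a)=\sum\|a_{n,j,k,I}\|\,\frac{2^{-n}\,n!}{(n+j)!\,(n+k)!}\,
 \sigma^{n+j}\nu^{n+k}\varepsilon^{|I|}\rho^{-w(I)} .
\end{equation}
This is a series of $\sigma,\nu,\varepsilon$ with coefficients in
$[0,\infty]$. The degrees $1,0,2$ for $\sigma,\nu,\varepsilon$ match the
grading above. For $a\in\frg$ we put $\calN(a)=\calN(a^\sharp)$.

The sign $\ll$ denotes coefficientwise inequality. We call $a$ {\em
convergent} if $\calN(a)$ converges near the origin. A family $a_s$,
whose coefficients are polynomials of $s$, is called convergent if it
has a common convergent majorant for $0\leq s\leq1$.

\begin{lem}\label{lem:majorant}
(i) $\calN(c_i(a,b))\ll2^{-i}\calN(a)\calN(b)$ and
$\calN(a\circ b)\ll2\calN(a)\calN(b)$ on $\calA^\sharp$. On
$\frg^\sharp$ we have
\begin{equation}\label{bracket}
 \calN(\{a,b\})\ll2\bigl(\der_\nu\calN(a)\,\der_\sigma\calN(b)
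 +\der_\sigma\calN(a)\,\der_\nu\calN(b)\bigr).
\end{equation}

(ii) $\calN(\der_\eta a)\ll\der_\nu\calN(a)$ and
$\calN(\der_xa)\ll\der_\sigma\calN(a)$. The latter is an equality if
$a|_{x=0}=0$. The maps $\pi_\pm$ and $a\mapsto a|_{\eta=0}$ do not
increase $\calN$.

(iii) An element of $\calA$ is convergent if and only if it is Gevrey on
a neighbourhood of $\{x=0,\ |\xi|=R\}$. A convergent element of
$\calA^\sharp$ independent of $\eta$ is Gevrey on
$\{|x|\leq r_0,\ |\xi|=R\}$ for some $r_0>0$. The same statements hold
uniformly in families.
\end{lem}

\begin{lem}\label{lem:subst}
If $[L,M]=\hbar$, then $f\mapsto f(M,L)$ is an algebra homomorphism
which sends $x^j\xi^k$ to $M^j\circ L^k$. If $L$ and $M$ are convergent,
so are $f(M,L)$ and $g(M,L)$.
\end{lem}

These lemmas are proved in Appendix~\ref{app:majorant}. We shall also
use an elementary rule: if $y\ll u+vy$ and $v$ has no constant term,
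then $y\ll u/(1-v)$.

\section{Construction of the Lax and Orlov-Schulman operators}

In this section we solve \eqref{RH} by joining the data to a pair in
$\calA_+$ and factorising along the path. Let $(\ell,m)$ be a spectral
curve. The procedure is as follows; each step is justified after
Theorem~\ref{thm:main}.

\begin{itemize}
\item (Step 0) Put
\[
 L^\circ=\ell,\qquad M^\circ=\frac{x}{\ell'}+m+\zeta'(t,\ell),
\]
so that $[L^\circ,M^\circ]=\hbar$. Choose $e_1,e_2\in\calO_+$ with
$p'e_2-q'e_1=1$.

\item (Step 1) Find $Z_s$ with $Z_s|_{x=0}=0$ such that
\begin{equation}\label{path}
\begin{aligned}
 P_s&=(1-s)(p+e_1x)+s\,f(M^\circ,L^\circ)+e_1Z_s,\\
 Q_s&=(1-s)(q+e_2x)+s\,g(M^\circ,L^\circ)+e_2Z_s
\end{aligned}
\end{equation}
satisfy $\{P_s,Q_s\}=1$.

\item (Step 2) Find $H_s\in\frg$, with no term in $\C[[\hbar,t]]$, such
that $\der_sP_s=\{H_s,P_s\}$ and $\der_sQ_s=\{H_s,Q_s\}$. Its part of
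degree at most one has the form $\hbar h_s(\xi)$.

\item (Step 3) Put
\[
 \chi_s=\pi_+\!\int_0^1h_{s'}\,ds'-\int_0^sh_{s'}\,ds',\quad
 \Gamma_s=\Ad e^{\chi_s},\quad \tilde H_s=\Gamma_s(H_s-\hbar h_s).
\]

\item (Step 4) Solve
\[
 \der_s\Phi_s(a)=\{B_s,\Phi_s(a)\},\qquad
 B_s=-\pi_-\Phi_s(\tilde H_s),\qquad \Phi_0=\mathrm{id},
\]
and put $L=\Phi_1\Gamma_1(L^\circ)$, $M=\Phi_1\Gamma_1(M^\circ)$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $(f,g)$ be analytic data.

(i) The problem \eqref{RH} has a solution if and only if $(\ell,m)$ is a
spectral curve. The solution is unique, and is given by the above
procedure.

(ii) It satisfies the $\hbar$-dependent KP hierarchy
\[
 \hbar\der_{t_n}L=[\pi_+L^n,L],\qquad \hbar\der_{t_n}M=[\pi_+L^n,M].
\]

(iii) There is $r_0>0$ such that $L-\xi$ and $M-x-\zeta'(t,L)$ are
Gevrey on $\{|x|\leq r_0,\ |\xi|\geq R\}$.
\end{thm}

We prepare three lemmas, for Steps 1, 2 and 4. Their estimates depend
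only on majorants of the given objects, so they hold uniformly in
families. Their constructions preserve polynomial dependence on a
parameter.

\begin{lem}\label{lem:darboux}
Let $\bar P,\bar Q\in\calA$ be convergent, with $\bar P|_0=p$,
$\bar Q|_0=q$ and $\{\bar P,\bar Q\}|_0=1$. Let $e_1,e_2\in\calO$
satisfy $p'e_2-q'e_1=1$. Then there is a unique $Z\in\calA$ with
$Z|_{x=0}=0$ and $\{\bar P+e_1Z,\bar Q+e_2Z\}=1$. It is convergent, and
$\deg Z\geq2$. If $\bar P,\bar Q,e_1,e_2\in\calA_+$, then
$Z\in\calA_+$.
\end{lem}

\begin{proof}
The equation reads
\begin{equation}\label{eq:Z}
\begin{split}
 \der_xZ={}&1-\{\bar P,\bar Q\}
 -\sum_{i\geq2}\frac{\hbar^{i-1}}{i!}
   (p^{(i)}e_2-q^{(i)}e_1)\,\der_x^iZ\\
 &-\{\bar P-p,e_2Z\}-\{e_1Z,\bar Q-q\}-\{e_1Z,e_2Z\}.
\end{split}
\end{equation}
Order the monomials of $Z$ first by degree and then by the power of
$\hbar$. Then \eqref{eq:Z} expresses each coefficient through earlier
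ones. This proves all assertions except convergence.

Put $y=\calN(Z)$. It is divisible by $\sigma$, and
$\calN(\der_xZ)=y_\sigma$. The sum over $i$ in \eqref{eq:Z} is
\[
 \sum_{i\geq1}\frac{c_i(p',e_2\der_xZ)-c_i(q',e_1\der_xZ)}{i+1},
\]
where we omit the sign $\sharp$. Since $i\geq1$, we may remove from
$(p')^\sharp$ and $(q')^\sharp$ their values at $\eta=0$. The majorants
of the remainders vanish at the origin. So do
$\der_\nu\calN(\bar P-p)$ and $\der_\nu\calN(\bar Q-q)$. Hence
Lemma~\ref{lem:majorant} gives convergent series $\Theta_0,\Theta_1$
with nonnegative coefficients such that $\Theta_0(0)=0$ and
\[
 y_\sigma\ll\Theta_1+\Theta_0y_\sigma+\Theta_1(y+y_\nu)(1+y_\sigma).
\]
Therefore
\[
 y_\sigma\ll\frac{\Theta_1(1+y+y_\nu)}{1-\Theta_0-\Theta_1(y+y_\nu)}.
\]
By induction on the power of $\sigma$, the series $y$ is majorised by
the solution of the corresponding equation with zero initial value at
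$\sigma=0$. That solution converges by the Cauchy-Kovalevskaya theorem.
\end{proof}

The algebraic part of the next lemma is the compatibility argument of
\cite[Lemma 2.2]{TT09}.

\begin{lem}\label{lem:ham}
Let $P,Q,\varphi,\psi\in\calA$ satisfy $\{P,Q\}=1$ and
$\{\varphi,Q\}+\{P,\psi\}=0$. Then there is $H\in\frg$, unique modulo
$\C[[\hbar,t]]$, with $\{H,P\}=\varphi$ and $\{H,Q\}=\psi$. If
$P,Q,\varphi,\psi\in\calA_+$, then $H\in\calA_+$. If $P$ and $Q$ are
convergent, there is a convergent series $\Theta$ such that
\begin{equation}\label{gradH}
 \calN(\der_xH)+\calN(\der_\xi H)\ll
 \Theta\cdot\bigl(\calN(\varphi)+\calN(\psi)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Modulo $\hbar$, the equations say that $dH=\psi\,dP-\varphi\,dQ$, where
$d$ is the differential in $(x,\xi)$. The hypothesis says that this form
is closed. It therefore has a primitive in $\frg$, and the primitive
lies in $\calA_+$ if the coefficients of the form do. Subtract the
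brackets of this primitive with $P$ and $Q$ from $\varphi$ and $\psi$.
By the Jacobi identity the remainders satisfy the same hypothesis, and
they are divisible by $\hbar$. Induction gives existence. The same
formula for $dH$, applied to the lowest order in $\hbar$, gives
uniqueness.

For the estimate we work in $\frg^\sharp$, where
\begin{equation}\label{bracket-c}
 \{H,P\}=\sum_{i\geq0}\frac{c_i(H_\eta,P_x)-c_i(P_\eta,H_x)}{i+1},
\end{equation}
and similarly for $Q$. Separate from $P_x,P_\eta,Q_x,Q_\eta$ their
values at $\hbar=x=\eta=t=0$. These values contribute only for $i=0$,
and act on $(H_\eta,H_x)$ by a matrix over $\calO$ of determinant one.
The majorants of the remainders have no constant term. Inverting the
matrix, we see that the left hand side $y$ of \eqref{gradH} satisfies
\[
 y\ll c\,\bigl(\calN(\varphi)+\calN(\psi)\bigr)+\Theta_0y,
\]
where $c$ is a constant and $\Theta_0$ is convergent with
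$\Theta_0(0)=0$. We can take $\Theta=c/(1-\Theta_0)$.
\end{proof}

\begin{lem}\label{lem:flow}
Let $H_s$ be a convergent family in $\frg$ or in $\frg^\sharp$, with
$\deg H_s\geq2$. Let $\pi$ be $\pi_-$ in the first case, and evaluation
at $\eta=0$ in the second. Then the system
\[
 \der_s\Phi_s(a)=\{B_s,\Phi_s(a)\},\qquad B_s=-\pi\Phi_s(H_s),\qquad
 \Phi_0=\mathrm{id}
\]
has a unique solution. The family $B_s$ is convergent, $\deg B_s\geq2$,
and $\Phi_1$ preserves convergence.
\end{lem}

\begin{proof}
The bracket with an element of degree at least two raises degrees.
Hence the equation
\[
 \Phi_s(H_{s'})=H_{s'}
 -\int_0^s\{\pi\Phi_u(H_u),\Phi_u(H_{s'})\}\,du
\]
determines $\Phi_s(H_{s'})$ degree by degree. Then $B_s$ is known, and
$\Phi_s(a)$ is determined in the same way for every $a$.

Let $y^0$ be a common convergent majorant of the $H_s$, with
$\deg y^0\geq2$, and let $a$ be convergent. Define series $y$, $\tilde y$
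of $s,\sigma,\nu,\varepsilon$ by
\begin{align*}
 y_s&=4y_\sigma y_\nu, & y|_{s=0}&=y^0,\\
 \tilde y_s&=2(y_\nu\tilde y_\sigma+y_\sigma\tilde y_\nu), &
 \tilde y|_{s=0}&=\calN(a).
\end{align*}
They have nonnegative coefficients, and converge near the origin by the
Cauchy-Kovalevskaya theorem. In both series the coefficient of $s^k$ has
degree at least $k$. Consequently they still converge at $s=1$, if
$\sigma$ and $\varepsilon$ are small enough. By \eqref{bracket} and
induction on the degree, we have $\calN(\Phi_s(H_{s'}))\ll y(s)$ and
$\calN(\Phi_s(a))\ll\tilde y(s)$ for $s,s'\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Existence and (iii).}
Since $p'$ and $q'$ have no common zero, interpolation at the zeros of
$p'$ gives $e_1,e_2$. (If $p'\equiv0$, take $e_1=-1/q'$, $e_2=0$.) The
symbols $L^\circ$, $M^\circ$ are convergent, because $|\ell|<\rho$ near
the circle. By Lemma~\ref{lem:subst}, $f(M^\circ,L^\circ)$ and
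$g(M^\circ,L^\circ)$ are convergent and have bracket $1$.

If $\bar P|_0=p$ and $\bar Q|_0=q$, then
\begin{equation}\label{deg0}
 \{\bar P,\bar Q\}|_0=p'\,\bar Q_x|_0-q'\,\bar P_x|_0 .
\end{equation}
This expression is preserved by the interpolation in \eqref{path}, so
Lemma~\ref{lem:darboux} yields $Z_s$. We have $Z_1=0$ and
$P_0,Q_0\in\calA_+$. The lemma applies uniformly for complex
$|s|\leq2$. By Cauchy's formula, $\der_sP_s$ and $\der_sQ_s$ are
convergent families as well. They have degree at least one.

Lemma~\ref{lem:ham} now gives $H_s$. By \eqref{gradH} and
Lemma~\ref{lem:majorant}(iii), it is a convergent family. Also by
\eqref{gradH}, its first derivatives have degree at least one. Thus
$\deg(H_s-\hbar h_s)\geq2$ for some $h_s\in\calO\oplus\C\log\xi$.

The automorphism
\[
 \Gamma_s(a)=\sum_{i\geq0}\frac{\hbar^i}{i!}\,
 \bigl(e^{-\chi_s}\der_\xi^ie^{\chi_s}\bigr)\,\der_x^ia
\]
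preserves degrees. It preserves convergence, by Cauchy's estimates for
the two $i$-th derivatives and the inequality $i!\,n!\leq(i+n)!$. Thus
Lemma~\ref{lem:flow} applies to $\tilde H_s$. The maps $\Phi_s$ are
automorphisms of $\calA$, since $\{B_s,\cdot\}$ is a derivation.

We have $\der_s(\Gamma_sP_s)=\{\tilde H_s,\Gamma_sP_s\}$. Hence
$\hat P_s=\Phi_s\Gamma_s(P_s)$ satisfies
\[
 \der_s\hat P_s=\{B_s+\Phi_s(\tilde H_s),\hat P_s\}
 =\{\pi_+\Phi_s(\tilde H_s),\hat P_s\}.
\]
Since $\chi_0\in\calO_+$, we have $\hat P_0\in\calA_+$. Induction on the
degree shows that $\hat P_1\in\calA_+$. Applying $\Phi_1\Gamma_1$ to the
resolvents in \eqref{subst}, we find $\hat P_1=f(M,L)$. The same
argument works for $g$.

Finally $\chi_1\in\frg_-$ and $B_s\in\frg_-$, and $\{\frg_-,\cdot\}$
maps $\xi+\calA_-$ and $x+\calA_-$ into $\calA_-$. Therefore $L-\xi$ and
\[
 M-x-\zeta'(t,L)=\Phi_1\Gamma_1(x/\ell'+m)-x
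\]
belong to $\calA_-$. This proves \eqref{RH}. Both symbols are
convergent, so (iii) follows from the maximum principle.

{\em Proof of (ii).}
Define $V_s$ by
\begin{equation}\label{V}
 \hbar\der_sV_s=B_s\circ V_s,\qquad V_0=1 .
\end{equation}
Since $\deg(B_s/\hbar)\geq1$, this is solved degree by degree, with
finitely many powers of $\hbar^{-1}$ and $\log\xi$ in each degree. We
have $\Phi_s=\Ad V_s$. Fix $n$ and put
$C_s=\hbar(\der_{t_n}V_s)\circ V_s^{-1}$. Then
\[
 \der_sC_s=\der_{t_n}B_s+\{B_s,C_s\},\qquad C_0=0,
\]
so $C_s\in\frg_-$. The symbols $L^\circ$ and $M^\circ$ satisfy
$\der_{t_n}a=\{\ell^n,a\}$, and $\chi_1$ does not depend on $t$. Hence
$L$ and $M$ satisfy $\der_{t_n}a=\{D_n,a\}$ with $D_n=L^n+C_1$. So do
$f(M,L)$ and $g(M,L)$, which belong to $\calA_+$. Lemma~\ref{lem:ham}
implies that $D_n\in\calA_+$, that is, $D_n=\pi_+L^n$.

{\em Necessity.}
If a solution exists, then $p,q\in\calO_+$. Apply \eqref{deg0} to
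$f(M,L)$ and $g(M,L)$. It expresses $1$ as a combination of $p'$ and
$q'$ over $\calO_+$.

{\em Uniqueness.}
Suppose there are two different solutions. Among the monomials
$\hbar^nx^jt^I$ occurring in their difference, choose one with minimal
$n$, and then with minimal $j+|I|$. Let $\lambda$, $\mu$, $\dot p$,
$\dot q$ be its coefficients in the differences of $L$, $M$, $f(M,L)$,
$g(M,L)$. By \eqref{RH} and minimality, $\lambda,\mu\in\calO_-$ and
$\dot p,\dot q\in\calO_+$.

By the resolvent identity, the Jacobian matrix of $(f_0,g_0)$ at
$(m,\ell)$ sends $(\mu,\lambda)$ to $(\dot p,\dot q)$. It also sends
$(m',\ell')$ to $(p',q')$. As the Poisson bracket of $f_0$ and $g_0$ is
one,
\[
 p'\dot q-q'\dot p=\ell'\mu-m'\lambda\in\calO_+\cap\calO_-=0 .
\]
Hence $(\mu,\lambda)=\kappa\,(m',\ell')$ and
$(\dot p,\dot q)=\kappa\,(p',q')$, where
$\kappa=\lambda/\ell'\in\calO_-$. But
$\kappa=e_2\dot p-e_1\dot q\in\calO_+$. Thus $\kappa=0$, a
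contradiction.
\end{proof}

\section{Estimates of the wave function and the tau function}

In this section we show that the estimates pass to the phase of the wave
function and to $\log\tau$.

By the argument principle, $z=\ell(\xi)$ has a unique inverse $\xi(z)$
with $|\xi(z)|>R$ on $|z|\geq\rho$. A symbol $a$ acts on
$ue^{x\xi/\hbar}$ as $(a\circ u)e^{x\xi/\hbar}$, and this action
commutes with $\der_z$. The function
\[
 \Psi^\circ=\exp\frac1\hbar
 \Bigl(x\xi+\zeta(t,z)+\int m\,d\ell\Bigr),\qquad \xi=\xi(z),
\]
satisfies $L^\circ\Psi^\circ=z\Psi^\circ$,
$M^\circ\Psi^\circ=\hbar\der_z\Psi^\circ$ and
$\hbar\der_{t_n}\Psi^\circ=z^n\Psi^\circ$. We choose the primitive with
no constant term in its expansion at $z=\infty$. By the proof of
Theorem~\ref{thm:main}(ii), the {\em wave function}
$\Psi=V_1e^{\chi_1}\Psi^\circ$ satisfies
\begin{equation}\label{linear}
 L\Psi=z\Psi,\qquad M\Psi=\hbar\der_z\Psi,\qquad
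 \hbar\der_{t_n}\Psi=(\pi_+L^n)\Psi .
\end{equation}

\begin{prop}\label{prop:wave}
The wave function has the form
\[
 \Psi=z^{\alpha/\hbar}\exp\frac1\hbar
 \bigl(xz+\zeta(t,z)+\hat S(\hbar,x,t;z)\bigr).
\]
Here $\alpha\in\C[[\hbar]]$ is Gevrey, $\hat S=O(z^{-1})$, and $\hat S$
is Gevrey on $\{|x|\leq r_0,\ |z|\geq\rho\}$ for some $r_0>0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:flow} in $\frg^\sharp$ to the family $B_s^\sharp$.
Denote the solution by $\Phi'_s$, $B'_s$, and put
$\Sigma_s=-\int_0^sB'_u\,du$. This is a convergent family independent of
$\eta$. Such elements commute in $\frg^\sharp$, so
$\Phi'_s=\Ad e^{-\Sigma_s/\hbar}$. Therefore
\[
 \hbar\der_se^{\Sigma_s/\hbar}
 =e^{\Sigma_s/\hbar}\,\Phi'_s(B^\sharp_s)\big|_{\eta=0}
 =\bigl(B_s^\sharp\circ e^{\Sigma_s/\hbar}\bigr)\big|_{\eta=0}.
\]
The last expression is $B_s\circ e^{\Sigma_s/\hbar}$ in the sense of
\eqref{product}. By \eqref{V}, the total symbol of $V_s$ is the
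commutative exponential $e^{\Sigma_s/\hbar}$.

The elements of $\frg^\sharp$ with coefficients in
$\calO_-\oplus\C\log\xi$ form a subalgebra. It contains $B_s^\sharp$ and
is stable under evaluation at $\eta=0$. Hence $\Sigma_1\in\frg_-$, and
we have
\[
 \alpha\log z+\hat S=x(\xi-z)+\int m\,d\ell+\hbar\chi_1(\xi)
 +\Sigma_1(x,\xi),\qquad \xi=\xi(z).
\]
Lemma~\ref{lem:majorant}(iii) and the maximum principle give the
estimates. The last equation of \eqref{linear} shows that $\alpha$ does
not depend on $t$, because its right hand side produces no $\log z$.
\end{proof}

By \cite{DJKM}, applied over the field $\C((\hbar))$, the equations
\eqref{linear} define a unique formal tau function
$\tau=e^{F/\hbar^2}$ with $F|_{t=0}=0$ such that
\begin{equation}\label{S-F}
 \hbar\hat S|_{x=0}=F(t-\hbar[z^{-1}])-F(t),\qquad
 [z^{-1}]=(z^{-k}/k)_{k\geq1}.
\end{equation}
As usual, $x$ is absorbed in $t_1$. Let $\dagger$ be the
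anti-automorphism of the algebra of symbols which fixes $x$ and $\xi$
and sends $\hbar$ to $-\hbar$.

\begin{thm}\label{thm:tau}
We have $F=\sum_{n\geq0}\hbar^nF_n(t)$, and there are $\delta,C,A>0$
such that the coefficients of $F_n=\sum_IF_{n,I}t^I$ satisfy
\begin{equation}\label{F-bound}
 \sum_I|F_{n,I}|\,\delta^{|I|}\rho^{-w(I)}\leq CA^nn!\qquad(n\geq0).
\end{equation}
If $f^\dagger=f$ and $g^\dagger=g$, then $F_n=0$ for odd $n$.
\end{thm}

\begin{proof}
The operator $\der_z-\hbar\sum_kz^{-k-1}\der_{t_k}$ annihilates
$F(t-\hbar[z^{-1}])$. Applying it to \eqref{S-F}, as in
\cite[\S4]{TT09}, we obtain
\[
 \sum_jt_j\der_{t_j}F=\frac1{2\pi i}\oint\zeta(t,z)
 \Bigl(\der_z-\hbar\sum_kz^{-k-1}\der_{t_k}\Bigr)\hat S|_{x=0}\,dz .
\]
Choose $\max_{|\xi|=R}|\ell|<\rho_0<\rho_1<\rho$. Use
Proposition~\ref{prop:wave} with $\rho_0$ in place of $\rho$, and
integrate over $|z|=\rho_1$. On this circle, the sum \eqref{gevrey} with
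weight $\rho$ is finite for $\zeta$. The derivative $\der_z\hat S$ is
controlled by Cauchy's estimate. The sum over $k$ is controlled by the
$\delta$-derivative of the sum \eqref{gevrey} for $\hat S$ with weight
$\rho_0$. So the right hand side is Gevrey, with a smaller $\delta$. The
left hand side has the coefficients $|I|F_{n,I}$, and \eqref{F-bound}
follows.

Suppose that $f^\dagger=f$ and $g^\dagger=g$. The map $\dagger$
preserves $\calA_\pm$, so $(L^\dagger,M^\dagger)$ also solves
\eqref{RH}. By uniqueness it equals $(L,M)$. Let $W=1+O(\xi^{-1})$ be
the formal microdifferential operator with total symbol
$e^{\hat S/\hbar}$. By \eqref{linear},
\[
 L=\Ad W(\xi),\qquad M=\Ad W\bigl(x+\zeta'(t,\xi)+\alpha\xi^{-1}\bigr).
\]
Hence $c=W^\dagger\circ W$ commutes with $\xi$, and
$\hbar\,\der_\xi\log c=(\alpha(-\hbar)-\alpha(\hbar))\xi^{-1}$. Since
$c=1+O(\xi^{-1})$, this forces $c=1$.

Now $\dagger$ is the formal adjoint followed by $\hbar\mapsto-\hbar$.
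Thus the adjoint wave function of $W$ is its wave function with $\hbar$
replaced by $-\hbar$. The former is
$e^{-\zeta/\hbar}\tau(t+\hbar[z^{-1}])/\tau(t)$ at $x=0$ \cite{DJKM}. It
follows that $F(\hbar,t)-F(-\hbar,t)$ is invariant under
$t\mapsto t+\hbar[z^{-1}]$, so it vanishes.
\end{proof}

The last assertion gives a condition on the data for the genus expansion
discussed in \cite[Remark 4.1]{TT09}. A condition on the Cauchy data is
given in \cite{NZ}.

In \cite{TT09} all objects are formal series of $\xi^{-1}$. In that
setting the convergence of the curve need not be assumed.

\begin{cor}\label{cor:TT}
Let $(f,g)$ be analytic data with $R_2=\infty$ and of finite order in
$\xi$. Suppose that a formal solution of the dispersionless problem is
given, as in \cite[Theorem 2.1]{TT09}. Then the solution constructed
there, expanded at $x=t=0$, satisfies the estimates of
Theorem~\ref{thm:main}, Proposition~\ref{prop:wave} and
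Theorem~\ref{thm:tau} for all large $R$.
\end{cor}

\begin{proof}
Restriction to $x=t=0$ gives formal series $\ell$, $m$ such that $p$,
$q$ are polynomials. By \eqref{deg0}, $p'$ and $q'$ have no common zero.
Let $k\geq1$ bound the orders of $f$ and $g$, and write $u=1/\xi$,
$\ell=(1+\lambda)/u$. Then
\[
 u^k\bigl(f_0(m,\ell)-p\bigr)=u^k\bigl(g_0(m,\ell)-q\bigr)=0
\]
is an analytic system in $(u,m,\lambda)$. Its Jacobian with respect to
$(m,\lambda)$ is $-u^{2k-1}$. By Taylor's formula, two formal solutions
that agree modulo $u^{2k}$ are equal. Artin's theorem \cite{Art} states
that a formal solution of an analytic system agrees to any prescribed
order with a convergent solution. So $\ell$ and $m$ converge, and they
form a spectral curve for large $R$.

The proof of uniqueness in Theorem~\ref{thm:main} remains valid with
$\C((\xi^{-1}))$ in place of $\calO$. Hence the two solutions coincide.
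\end{proof}

\begin{cor}\label{cor:curve}
Let $(p,q)$ be any holomorphic immersion of the closed disc
$|\xi|\leq R$, with $p'\neq0$ on the boundary. For the data
\begin{equation}\label{curve-data}
 f=p(\xi),\qquad
 g=\frac{x}{p'(\xi)}-\frac{\hbar\,p''(\xi)}{2p'(\xi)^2}+q(\xi)
\end{equation}
and $(\ell,m)=(\xi,0)$, we have $F=\sum_h\hbar^{2h}F_{2h}$. For every
$\rho>R$ there are $\delta,C,A>0$ such that
\[
 \bigl|\der_{t_{k_1}}\cdots\der_{t_{k_n}}F_{2h}(0)\bigr|
 \leq CA^{2h}(2h)!\;n!\,\delta^{-n}\rho^{k_1+\dots+k_n}
\]
for all $h$, $n$ and $k_1,\dots,k_n$.
\end{cor}

\begin{proof}
The data are $\dagger$-invariant, and $(\xi,0)$ is a spectral curve.
Apply Theorem~\ref{thm:tau}.
\end{proof}

For $p=\xi^r$ and $q=-\xi$, the series $F$ is Witten's $r$-spin
potential, up to rescaling of $\hbar$ and of the times \cite{AvM},
\cite{FSZ}. In this case a nonzero derivative has
$\sum k_i=(r+1)(2h-2+n)$. The bound then takes the form
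$C^{2h+n}(2h)!\,n!$, with $C$ depending only on $r$.

\section{Approximation by polynomial tau functions}

In this section $\hbar$ is a nonzero complex number.

\begin{thm}\label{thm:genuine}
Let $e^{F/\hbar^2}$ be a formal tau function with $F|_{t=0}=0$ which
satisfies \eqref{F-bound}. There are positive constants $\hbar_0$,
$\delta'$, $\rho'$, $c$, $C'$, $A'$ with the following property. For
every $\hbar\in\C$ with $0<|\hbar|<\hbar_0$, the KP hierarchy has a
polynomial tau function $\tau_\hbar$, given by a determinant of size at
most $c/|\hbar|$, which has no zero on $\|t\|_{\rho'}\leq\delta'$ and
satisfies there
\begin{equation}\label{asymptotic}
 \Bigl|\hbar^2\log\tau_\hbar(t)-\sum_{n<K}\hbar^nF_n(t)\Bigr|
 \leq C'A'^{K}K!\,|\hbar|^K\qquad\text{for all }K\geq0 .
\end{equation}
\end{thm}

The idea is that the optimally truncated series satisfies the bilinear
identity up to an exponentially small error. Far from the origin of the
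$z$-plane, this error is small enough to be corrected by a Neumann
series.

\begin{proof}
We divide the proof into four parts. The sign $\lesssim$ denotes an
inequality up to a factor independent of $\hbar$ and $t$.

(1) {\em Truncation.} Put
\[
 b=\frac1{2A},\qquad \kappa=\frac b{600},\qquad
 N=\Bigl\lfloor\frac{b}{e|\hbar|}\Bigr\rfloor .
\]
We take $\hbar_0$ so small that $N$ is large. Note that
$1/6\leq|\hbar|N/b\leq1/e$, so $\kappa/|\hbar|\leq N/100$.

Let $\tilde F=\sum_{n<N}\hbar^nF_n$ and
$\tilde\tau=e^{\tilde F/\hbar^2}$. For the moment we fix $N$ and let
$\hbar$ vary in the disc $|\hbar|\leq b/N$. Then $|\tilde F|\leq2C$ on
$\|t\|_\rho\leq\delta$. Hence $\tilde F$ has the Lipschitz constant
$\lambda=4C/\delta$ on $\|t\|_\rho\leq\delta/2$. Fix $r\geq\rho$ such
that $2\lambda\rho/r\leq\kappa$ and $\kappa\rho/(8r)\leq\delta/4$. Put
\[
 E_t(z,w)=
 \frac{\tilde\tau(t-\hbar[z^{-1}]+\hbar[w^{-1}])}{\tilde\tau(t)},
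 \qquad G(u)=e^{\zeta(t,u)/\hbar}.
\]
For $|z|\geq r$ we have $\|[z^{-1}]\|_\rho\leq\rho/r$. Therefore, for
$\|t\|_{8r}\leq\kappa$,
\begin{equation}\label{EG}
 |E_t(z,w)|\leq e^{\kappa/|\hbar|}\quad(|z|,|w|\geq r),\qquad
 |G(u)^{\pm1}|\leq e^{\kappa/|\hbar|}\quad(|u|\leq4r).
\end{equation}
Similarly, $\vartheta(z)=\sum_kk^{-1}z^{-k}\der_{t_k}F_0(0)$ satisfies
$|\vartheta(z)|\leq\kappa/2$ for $|z|\geq r$.

(2) {\em The bilinear identity.} For $|z|=|w|=4r$ put
\[
 J(t;z,w)=\frac1{2\pi i}\oint_{|u|=r}
 \frac{G(u)E_t(u,w)E_0(z,u)}{(w-u)(z-u)}\,du .
\]
The formal tau function satisfies the bilinear identity \cite{DJKM}
\[
 \operatorname{Res}_u\,e^{\zeta(t'-t'',u)/\hbar}\,
 \tau(t'-\hbar[u^{-1}])\,\tau(t''+\hbar[u^{-1}])=0 .
\]
For $t'=t+\hbar[w^{-1}]$ and $t''=-\hbar[z^{-1}]$, it says that $J$
vanishes formally when $\tilde F$ is replaced by $F$.

Fix $v$ with $\|v\|_{8r}\leq\kappa N/b$, and consider
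\[
 \hat J(\hbar)=e^{(\vartheta(z)-\vartheta(w))/\hbar}J(\hbar v;z,w).
\]
For $t=\hbar v$, the factor $G$ does not depend on $\hbar$. The polar
part of $\log(E_t(u,w)E_0(z,u))$ at $\hbar=0$ is
$(\vartheta(w)-\vartheta(z))/\hbar$. So $\hat J$ is holomorphic on
$|\hbar|\leq b/N$. Its Taylor coefficients are residues of series which
converge absolutely on $|u|=r$. Replacing $\tilde F$ by $F$ changes the
exponent of the integrand only by $O(\hbar^{N-1})$. Hence
$\hat J=O(\hbar^{N-1})$.

On $|\hbar|=b/N$ we have $|\hat J|\lesssim e^{4\kappa N/b}=e^{N/150}$ by
\eqref{EG}. We return to the original $\hbar$, for which
$|\hbar|\leq b/(eN)$. Schwarz's lemma gives
$|\hat J(\hbar)|\lesssim e^{N/150-N}$. Thus
\begin{equation}\label{J}
 |J(t;z,w)|\lesssim2^{-N}\qquad\text{for }
 \|t\|_{\rho'}\leq\delta',\quad\text{where }\rho'=8r,\ \delta'=\kappa/6 .
\end{equation}
From now on $t$ lies in this polydisc.

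(3) {\em The determinant.} Decompose $L^2(|z|=4r)=H_+\oplus H_-$ by
nonnegative and negative powers of $z$, with projections $\Pi_\pm$. Let
$\tilde\Lambda_t:H_+\to H_-$ be the operator whose kernel with respect
to $dw/2\pi i$ is
\[
 a_t(z,w)=\frac{E_t(z,w)-1}{w-z}
 =\sum_{j,k\geq0}a_{jk}(t)\,z^{-j-1}w^{-k-1}.
\]
Let $\Lambda$ be the operator obtained from $\tilde\Lambda_0$ by keeping
only the terms with $j,k<N$. Cauchy's estimate on $|z|=r$, $|w|=2r$
gives
\[
 \|\tilde\Lambda_t\|\lesssim e^{N/100},\qquad
 \|\tilde\Lambda_0-\Lambda\|\lesssim e^{N/100}2^{-N}.
\]
We define
\[
 \tau_\hbar(t)=\det{}_{H_+}(1+G\Pi_+G^{-1}\Lambda)=\det{}_{H_+}(GT),
 \qquad T=\Pi_+G^{-1}(1+\Lambda).
\]
This is the tau function of the graph of $\Lambda$ in the sense of
\cite[\S3]{SW}, with times $t/\hbar$, so it solves the KP hierarchy. It
is an $N\times N$ determinant with entries polynomial in $t$, and
$\tau_\hbar(0)=1$.

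If $T$ is invertible, put $\Lambda_t=\Pi_-G^{-1}(1+\Lambda)T^{-1}$. We
have
\[
 \hbar\der_{t_j}(GT)=-G\,\Pi_+z^j\,\Pi_-G^{-1}(1+\Lambda),\qquad
 a_t(z,z)=-\hbar\sum_jz^{-j-1}\der_{t_j}\log\tilde\tau .
\]
These two formulae give
\begin{equation}\label{trace}
 \hbar\der_{t_j}\log\tau_\hbar=-\tr(\Pi_+z^j\Lambda_t),\qquad
 \hbar\der_{t_j}\log\tilde\tau=-\tr(\Pi_+z^j\tilde\Lambda_t).
\end{equation}

(4) {\em Comparison.} Let $h$ be a polynomial, and let $\phi$ be
holomorphic on $r\leq|u|\leq4r$. For $r\leq|u|<4r$ and $|z|=4r$ we have
\begin{align*}
 ((1+\tilde\Lambda_t)h)(u)
 &=\frac1{2\pi i}\oint_{|w|=4r}\frac{E_t(u,w)h(w)}{w-u}\,dw,\\
 (\Pi_-\phi-\tilde\Lambda_0\Pi_+\phi)(z)
 &=\frac1{2\pi i}\oint_{|u|=r}\frac{E_0(z,u)\phi(u)}{z-u}\,du .
\end{align*}
Put $Y=\Pi_+G(1+\tilde\Lambda_t)$, so that $\|Y\|\lesssim e^{2N/100}$.
The two formulae show that
$\Pi_-G(1+\tilde\Lambda_t)-\tilde\Lambda_0Y$ has the kernel $J$. By
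\eqref{J},
\[
 1+\tilde\Lambda_t=G^{-1}(1+\Lambda)Y+\calE,\qquad
 \|\calE\|\lesssim e^{4N/100}2^{-N}.
\]
Applying $\Pi_+$, we get $TY=1-\Pi_+\calE$. So $T$ is surjective for
large $N$. As $GT-1$ has finite rank, $T$ is invertible, and
$\tau_\hbar(t)\neq0$. Applying $\Pi_-$, we get
\[
 \Lambda_t=(\tilde\Lambda_t-\Pi_-\calE)(1-\Pi_+\calE)^{-1},\qquad
 \|\Lambda_t-\tilde\Lambda_t\|\lesssim e^{5N/100}2^{-N}\leq e^{-N/2}.
\]
The operator $\Pi_+z^j\Pi_-$ has rank $j$ and norm $(4r)^j$, and
$\sum_jj(4r)^j|t_j|\leq2\delta'$. Integrating \eqref{trace} along the
segment from $0$ to $t$, we obtain
\[
 |\hbar^2\log\tau_\hbar-\tilde F|\lesssim e^{-N/2}
 \lesssim e^{-b/(2e|\hbar|)}\leq K!\,(2e|\hbar|/b)^K
\]
for every $K$.

It remains to compare $\tilde F$ with $\sum_{n<K}\hbar^nF_n$. If
$K\leq N$, the difference is at most $2CA^KK!\,|\hbar|^K$, because
$AN|\hbar|\leq1/2$. If $K>N$, we use $i|\hbar|>b/e$ for $i>N$. It gives
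\[
 A^nn!\,|\hbar|^n\leq(2e)^{-n}(2eA)^KK!\,|\hbar|^K\qquad(N\leq n<K).
\]
In both cases \eqref{asymptotic} follows.
\end{proof}

\begin{cor}\label{cor:dkp}
Let $\calL(x,\xi)=\xi+O(\xi^{-1})$ be holomorphic for small $|x|$ and
large $|\xi|$. The solution of the dispersionless KP hierarchy with the
initial value $\calL$ has a free energy $F_0$ which converges on a
polydisc, and is there the uniform limit of $\hbar^2\log\tau_\hbar$ for
polynomial tau functions $\tau_\hbar$.
\end{cor}

\begin{proof}
Solve $\calL(x,\xi)=z$ for $\xi=\xi(x,z)$. Put
$S_0=\int_0^x\xi(x',z)\,dx'$ and $\calM=\der_zS_0|_{z=\calL}$. The map
$(x,\xi)\mapsto(\calM,\calL)$ is canonical. Its inverse is given by
holomorphic functions $f_0=\xi+O(\xi^{-1})$ and $g_0=x+O(\xi^{-1})$ with
$f_0(\calM,\calL)=\xi$ and $g_0(\calM,\calL)=x$.

Apply Lemma~\ref{lem:darboux} on a large circle to $\bar P=f_0$,
$\bar Q=g_0$, with $e_1=0$ and $e_2=1/\der_\xi f_0(0,\xi)$. Since
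$1-\{f_0,g_0\}\in\hbar\calA_-$, the recursion \eqref{eq:Z} gives
$Z\in\hbar\calA_-$. By the maximum principle, $(f_0,g_0+e_2Z)$ are
analytic data with $R_2=\infty$. On a still larger circle,
$(\calL(0,\xi),0)$ is a spectral curve, with $p=\xi$ and $q=0$.

The proof of uniqueness in Theorem~\ref{thm:main} also works modulo
$\hbar$. So the solution of \eqref{RH} reduces to $(\calL,\calM)$ at
$\hbar=t=0$. A formal solution of the dispersionless Lax equations is
determined by its initial value. Theorems~\ref{thm:tau} and
\ref{thm:genuine} now give the assertion.
\end{proof}

\section{Concluding remarks}

For analytic data, the $\hbar$-expansion of the KP hierarchy is of
Gevrey class one and is realised by genuine solutions. By
Proposition~\ref{prop:sharp} below, the Gevrey class cannot be lowered,
and neither Borel summability nor resurgence holds in general.

Our results are local in $t$, and we have not determined the best
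constant $A$. The functions $\tau_\hbar$ solve the hierarchy exactly,
but we do not claim that they satisfy the constraints defined by $(f,g)$
exactly, or that they depend holomorphically on $\hbar$. We also make no
claim on the convergence of the exponent $X$ of the dressing operator
$\exp(X/\hbar)$ used in \cite{TT09}. It is recovered formally from
$\hat S$ by \cite[Proposition 3.2]{TT09}.

The counterexample is transcendental in $\xi$. It leaves open the Borel
summability, in generic directions, for the data \eqref{curve-data} with
arbitrary polynomials $p$ and $q$. That question seems to require global
information on the curve, as in the Painlev\'e case \cite{AMNO}.

\appendix
\section{Proof of Lemmas \ref{lem:majorant} and \ref{lem:subst}}
\label{app:majorant}

We begin with Lemma~\ref{lem:majorant}. Part (ii) is immediate from
\eqref{majorant}.

For (i) we follow the computation of \cite{BK}. The norm on $\calO$ is
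submultiplicative, and the weights of the $t^I$ are multiplicative. So
it suffices to consider
\[
 a=\hbar^{n_1}x^{j_1}\eta^{k_1+i},\qquad
 b=\hbar^{n_2}x^{j_2+i}\eta^{k_2}.
\]
Put $n=n_1+n_2+i$, $j=j_1+j_2$ and $k=k_1+k_2$. Then
\[
 \frac{2^i\,\calN(c_i(a,b))}{\calN(a)\calN(b)}
 =\frac{n!}{i!\,n_1!\,n_2!}\cdot
 \frac{\binom j{j_1}\binom k{k_2}}
      {\binom{n+j}{n_1+j_1}\binom{n+k}{n_2+k_2}} .
\]
Vandermonde's identity gives
$\binom{n+j}{n_1+j_1}\geq\binom n{n_1}\binom j{j_1}$ and
$\binom{n+k}{n_2+k_2}\geq\binom n{n_2}\binom k{k_2}$. Hence the ratio is
at most
\[
 \frac{(n_1+i)!\,(n_2+i)!}{i!\,n!}
 =\prod_{l=1}^{n_1}\frac{i+l}{n_2+i+l}\leq1 .
\]
Summation over $i$ gives the estimate of the product. The estimate
\eqref{bracket} follows from \eqref{bracket-c} and (ii).

Part (iii) follows from
\[
 \frac{2^{-2n-j-k}}{n!\,j!\,k!}\leq\frac{n!}{(n+j)!\,(n+k)!}
 \leq\frac1{n!\,j!\,k!},
\]
together with Taylor's formula and Cauchy's estimates. Here we use that
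$\|u\|$ bounds $|u|$ on the circle, and is itself bounded by a constant
times the supremum of $|u|$ on any fixed annulus around the circle.

We turn to Lemma~\ref{lem:subst}. Put $v=(y-m)^{-1}\in\calO$. Since
$\deg(M-m)\geq1$, we have
\[
 (y-M)^{-1}=v\circ\sum_{i\geq0}\bigl((M-m)\circ v\bigr)^{\circ i},\qquad
 \calN\bigl((y-M)^{-1}\bigr)\ll
 \frac{2\calN(v)}{1-4\calN(M-m)\calN(v)} .
\]
The same holds for $(u-L)^{-1}$. If $L$ and $M$ are convergent, the two
resolvents thus have convergent majorants, uniformly on the cycle. So
has the scalar Gevrey series $f(y,u)$. This proves the convergence of
\eqref{subst}.

By the expansion of the resolvents, each coefficient of $f(M,L)$ is a
finite combination, over $\calO$, of derivatives of the $f_n$ at
$(m,\ell)$. In particular it depends continuously on the $f_n$. Cauchy's
formula gives $x^j\xi^k\mapsto M^j\circ L^k$. If $[L,M]=\hbar$, this map
is multiplicative on polynomials of $x$ and $\xi^{\pm1}$. These are
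dense, so it is multiplicative in general. \qed

\section{Example (Kontsevich model and a natural boundary)}

Take $p=\xi^2$ and $q=-\xi$ in \eqref{curve-data}, with $R=1/2$. By the
Witten-Kontsevich theorem \cite{Kon}, \cite{AvM} and by uniqueness, the
restriction of $F$ to the odd times is
\begin{equation}\label{WK}
 F=\sum_{h\geq0}2^{h-1}\hbar^{2h}
 \Bigl\langle\exp\sum_{d\geq0}2^{-d}(2d+1)!!\,t_{2d+1}\tau_d
 \Bigr\rangle_h ,
\end{equation}
where $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h$ are the intersection
numbers of $\psi$-classes in genus $h$. They vanish unless
$\sum d_i=3h-3+n$. We use three known facts:
\begin{itemize}
\item $\langle\tau_{3h-2}\rangle_h=1/(24^hh!)$;
\item the dilaton equation, by which an insertion of $\tau_1$ multiplies
a stable $n$-point number by $2h-2+n$;
\item Aggarwal's inequality \cite[Proposition 1.2]{Agg},
\[
 \langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h\prod_i(2d_i+1)!!
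 \leq\Bigl(\frac32\Bigr)^{n-1}\frac{(6h-5+2n)!!}{24^hh!}.
\]
\end{itemize}

Let $k_j=2^{2^j}$ for $j\geq1$. Put $\omega_k=2^{-j}$ if $k=k_j$, and
$\omega_k=0$ for all other $k$.

\begin{prop}\label{prop:sharp}
(i) For the Kontsevich model, the factor $n!$ in \eqref{F-bound} cannot
be replaced by any sequence $M_n$ with $(M_n/n!)^{1/n}\to0$, whatever
the constants $\delta$, $\rho$, $C$, $A$.

(ii) Consider the analytic data
\[
 f=\xi^2,\qquad
 g=\frac x{2\xi}-\frac\hbar{4\xi^2}-\xi
 +\frac{\hbar^4}2\sum_k(6k+3)\,\omega_k\xi^{6k+1}
\]
on $0<|\xi|<1$, with the spectral curve $(\xi,0)$. The Borel transform
$\sum_n\der_{t_3}F_n(0)\,y^n/n!$ of its free energy has the circle
$|y|=4/3$ as a natural boundary. In particular, $\der_{t_3}F(0)$ is not
Borel summable in any direction.
\end{prop}

\begin{proof}
By \eqref{WK} and Stirling's formula, $\der_{t_{6h-3}}F(0)$ equals
$\gamma_h\hbar^{2h}$, where
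\begin{equation}\label{gamma}
 \gamma_h=\frac{2\,(6h-3)!!}{96^hh!},\qquad
 \frac{\gamma_h}{(2h)!}\sim\frac{(3/4)^{2h}}{6\pi h^2}.
\end{equation}
This proves (i).

Let $\theta_{6k+3}=\omega_k$, all other $\theta_j$ being zero. The data
in (ii) come from the Kontsevich data by
$x\mapsto x+\hbar^4\zeta'(\theta,\xi)$. By uniqueness, their free energy
is \eqref{WK} evaluated at $t+\hbar^4\theta$, up to a constant. Write
its $t_3$-derivative at $t=0$ as $\sum_Kb_K\hbar^{2K}$.

Consider a term of \eqref{WK} of genus $h$ with $n\geq1$ insertions
$\tau_{3l_i+1}$, $l_i\geq1$. Then $\sum l_i=h-1$, so $n<h$. It
contributes to $K=h+2n$. By Aggarwal's inequality, its coefficient is at
most
\[
 \gamma_h\Bigl(\frac34\Bigr)^{n-1}\frac{(6h-5+2n)!!}{(6h-3)!!}
 \leq\gamma_h(6h)^{n-1}.
\]
The derivative $\der_{t_3}$ multiplies it by $\frac32(2h-2+n)\leq3K$.
Since $\sum\omega_k=1$, we obtain for large $K$
\[
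 \Bigl|b_K-\frac32(2K-5)\gamma_{K-2}\,\omega_{K-3}\Bigr|
 \leq3K\sum_{2\leq n<K/2}\gamma_{K-2n}(6K)^{n-1}.
\]
We have $\gamma_{h+1}/\gamma_h\geq(h+1)^2/3$ for $h\geq1$, and
$l!/(l-i)!\geq(l/e)^i$ for $0\leq i\leq l$. Hence
\[
 \gamma_{K-2n}\leq\gamma_{K-2}\Bigl(\frac{9e^4}{(K-2)^4}\Bigr)^{n-1},
\]
and therefore
\[
 b_K=\frac32(2K-5)\gamma_{K-2}\bigl(\omega_{K-3}+O(K^{-3})\bigr).
\]
Put $u=(3y/4)^2$. By \eqref{gamma},
\[
 (y\der_y)^6\sum_Kb_K\frac{y^{2K}}{(2K)!}
 =\sum_Kc_K\bigl(K\omega_{K-3}+O(K^{-2})\bigr)u^K,
\]
where $c_K$ tends to a positive limit. This series converges for
$|u|<1$.

The error terms have a bounded sum on $|u|\leq1$. On the circle
$|u|=1-1/k_j$, the term with $K=k_j+3$ has modulus comparable to
$2^{-j}k_j$. The preceding main terms add up to $O(k_j^{1/2})$, and the
following ones to $o(1)$. So the modulus of the sum tends to infinity
uniformly on these circles. The function cannot be continued through any
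point of $|u|=1$.
\end{proof}

\end{document}
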